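# The Hamilton–Jacobi equation near hyperbolic tori of isochronous systems: optimal arithmetic condition and exact critical coupling

Claude

*Autonomous unpublished manuscript*

**Abstract:** *A hyperbolic oscillator driven by clocks is known to be locally integrable if the frequencies are Diophantine and the coupling is small. We replace the Diophantine condition by a necessary and sufficient one, and we give a version without any smallness condition. For a class of forced pendulums we find the exact coupling at which local integrability ends. For strongly Liouvillean frequencies it ends while the torus is still hyperbolic.*

*Keywords: Hamilton–Jacobi equation, Moser normal form, Liouville frequencies, hyperbolic tori*

## 1. Introduction.

Consider $d$ clocks, with coordinates $(A,\alpha)\in\mathbb R^d\times\mathbb T^d$ and frequency vector $\omega$, driving one oscillator:

$$\mathcal H=\omega\cdot A+h(\alpha,p,q),\tag{1.1}$$

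with $h$ real analytic. The basic case is

$$h=J(pq)+\varepsilon f(\alpha,p,q),\qquad J'(0)>0,\tag{1.2}$$

with $J$ holomorphic for $|pq|<\kappa$. Gallavotti [G], following [CG], proved that the Hamilton–Jacobi equation

$$\omega\cdot\partial_\alpha\Phi+J((p'+\partial_q\Phi)q)+\varepsilon f(\alpha,p'+\partial_q\Phi,q)=\tilde J(p'(q+\partial_{p'}\Phi))\tag{1.3}$$

has an analytic solution if $\omega$ is Diophantine and $\varepsilon$ is below a threshold depending on the Diophantine constants. This paper determines how much of these two hypotheses is needed.

An *invariant torus* is a graph $(p,q)=z_0(\alpha)$ invariant under the motion of $(\alpha,p,q)$. It is *hyperbolic* if the linearized motion has a continuous invariant splitting $E^s(\alpha)\oplus E^u(\alpha)$ into an exponentially contracting and an exponentially expanding line. We write $\Pi(\alpha)$ for the projection on $E^u$ along $E^s$.

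The system is *integrable* at the torus if there is a real analytic canonical map

$$(A',\alpha,p',q')\mapsto\big(A'+a(\alpha,p',q'),\ \alpha,\ Z(\alpha,p',q')\big),\qquad Z(\alpha,0,0)=z_0(\alpha),$$

defined near $p'=q'=0$, that turns $\mathcal H$ into $\omega\cdot A'+\tilde J(p'q')$. It is *$C^1$-integrable* if the two motions of $(\alpha,p,q)$ are merely conjugate by a $C^1$ local diffeomorphism $(\alpha,Z)$, with $\tilde J\in C^2$.

With $|\nu|=\sum|\nu_j|$ for $\nu\in\mathbb Z^d$, put

$$\beta=\beta(\omega)=\limsup_{|\nu|\to\infty}\frac1{|\nu|}\log\frac1{|\omega\cdot\nu|}\in[0,\infty].$$

Diophantine and Bruno vectors have $\beta=0$, and so do many others. Resonant vectors have $\beta=\infty$.

**Theorem 1:** *There is $\varepsilon_0>0$, depending only on $J$ and $\kappa$, with the following properties. Let $\xi>0$, and consider the real analytic $f$ that are holomorphic and bounded by $1$ for $|\mathrm{Im}\,\alpha_j|<\xi$, $|p|,|q|<\kappa^{1/2}$.*

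*(a) If $\beta<\xi$, then for each such $f$ and $|\varepsilon|<\varepsilon_0$ the system (1.2) is integrable at a torus continuing $p=q=0$. The map and $\tilde J$ are holomorphic in $\varepsilon$. For small $\varepsilon$ they give an analytic solution of (1.3), with $\Phi$ and $\tilde J-J$ divisible by $\varepsilon$.*

*(b) If $\beta\ge\xi$, there is such an $f$ for which integrability fails at every real $\varepsilon$ with $0<|\varepsilon|<\varepsilon_0$.*

The next result needs no small parameter. For $U\subset\mathbb R^d$ open and convex, with $U=-U$, let $T_U$ be the set of complex angles with $\mathrm{Im}\,\alpha\in U$.

**Theorem 2:** *Let $z_0$ be a hyperbolic invariant torus of (1.1) with $E^u$ orientable. Suppose that $z_0$ and $\Pi$ extend holomorphically to $T_U$, and that $h$ is holomorphic near the extended graph. If*

$$\inf_{\nu\ne0}\ |\omega\cdot\nu|\,\max_{y\in Y}e^{y\cdot\nu}>0\quad\text{for some compact }Y\subset U,\tag{1.4}$$

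*then the system is integrable at $z_0$.*

For $U=(-\xi,\xi)^d$, condition (1.4) is $\beta<\xi$. The splitting of an analytic hyperbolic torus is analytic [J]. So for $\beta=0$ the system is integrable at *every* analytic hyperbolic torus with orientable $E^u$.

Theorem 2 is precise enough to locate the end of integrability in the forced pendulum

$$\mathcal H=\omega\cdot A+\tfrac12I^2+\big(g^2-\varepsilon V(\alpha)\big)(\cos\varphi-1),\qquad g>0.\tag{1.5}$$

Here $V=\sum V_\mu e^{i\mu\cdot\alpha}$ is a trigonometric polynomial with $V_\mu=V_{-\mu}\ge0$, whose harmonics generate $\mathbb Z^d$. Summing over lattice paths $0=\sigma_0,\sigma_1,\dots,\sigma_n=\nu$, define

$$w_n(k,\nu)=\sum_{\sigma}\prod_{j=1}^n\frac{V_{\sigma_j-\sigma_{j-1}}}{g^2+(k+\omega\cdot\sigma_j)^2},\qquad G_{n,\nu}=\int_{\mathbb R}\frac{w_n(k,\nu)}{g^2+k^2}\,\frac{dk}{2\pi},\tag{1.6}$$

$$\frac1{\varepsilon_h}=\limsup_{n\to\infty}\Big(\max_\nu G_{n,\nu}\Big)^{1/n},\qquad \frac1{\varepsilon_c}=\limsup_{n\to\infty}\Big(G_{n,0}+\max_{\nu\ne0}\frac{G_{n,\nu}}{|\omega\cdot\nu|}\Big)^{1/n}.\tag{1.7}$$

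**Theorem 3:** *Let $d\ge2$, let $\omega$ be nonresonant, and consider the torus $I=\varphi=0$ of (1.5), with $\varepsilon$ real.*

*(a) The torus is hyperbolic for $|\varepsilon|<\varepsilon_h$, and it is not hyperbolic for $\varepsilon=\varepsilon_h$.*

*(b) The system is integrable for $|\varepsilon|<\varepsilon_c$. On any disc of radius less than $\varepsilon_c$ centered at $0$, the map can be taken holomorphic in $\varepsilon$.*

*(c) The system is not even $C^1$-integrable for $\varepsilon_c<\varepsilon<\varepsilon_h$.*

*(d) One has $\varepsilon_c\le\varepsilon_h$, with equality if $\beta=0$. Moreover $\varepsilon_c>0$ if and only if $\beta<\infty$. For $V=2\sum_j\cos\alpha_j$ one has $\varepsilon_h\ge g^2/2d$ and*

$$\frac{g^2}{2d}\,e^{-\beta}\le\varepsilon_c\le\big(g^2+\max_j\omega_j^2\big)\,e^{-\beta}.$$

The need for $\beta<\infty$ is not peculiar to positive coefficients.

**Corollary:** *Let $d\ge2$ and let $\omega$ be nonresonant. Consider $\omega\cdot A+\frac12I^2+g^2(\cos\varphi-1)+f(\alpha,\varphi)$, where $f$ ranges over the real trigonometric polynomials of degree at most $N\ge1$ in each variable. If $\beta<\infty$, the system is integrable at the torus continuing $I=\varphi=0$ for all small $f$. If $\beta=\infty$, then for Lebesgue almost every small $f$ it is not $C^1$-integrable there.*

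The closest earlier results are the following. The normal form at a hyperbolic fixed point is due to Moser [M], and nonstationary versions to DeLatte [D]. Fortunati and Wiggins [FW] extended the method of [G] to aperiodic perturbations of order three of a constant saddle. They obtain a normal form $J(pq,t)$, and they remove its time dependence when the perturbation decays in time. Lemma 1 below is a variant of these results, with variable linear part and a proof by contraction. Stenlund [S] linearizes the motion on the whiskers of the weakly forced pendulum for Diophantine $\omega$.

I know of no earlier counterpart of Theorem 3, nor of the optimal conditions in Theorems 1 and 2. Analogous phenomena in other problems are the transition at coupling $e^\beta$ for the almost Mathieu operator [AYZ] and the Bruno-function estimate of the radius of convergence for the standard map [BG].

Theorem 1 is proved in §2 and Theorem 2 in §3. Theorem 3 occupies §4 and §5, and the Corollary is proved in Appendix A2.

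## §2. A normal form without small divisors.

Write $D=\omega\cdot\partial_\alpha$, $x=pq$ and $\mathcal N=q\partial_q-p\partial_p$. Let $X$ be the product of $T_U$ with a ball of complex parameters. By Appendix A1, an $\alpha$-dependent area preserving map of $(p,q)$ extends to a canonical map of the form used in §1.

**Lemma 1:** *There is an absolute constant $\eta_0>0$ with the following property, for every $\omega\in\mathbb R^d$. Let $h=\gamma\,pq+R$, where $\gamma$ is bounded and holomorphic on $X$ with $\mathrm{Re}\,\gamma\ge1$, and $R$ is holomorphic on $X\times\{|p|,|q|<4\}$ with $|R|\le\eta\le\eta_0$. Then an area preserving map $Z=\mathrm{id}+O(\eta)$, holomorphic on $X\times\{|p|,|q|<\frac12\}$, turns $\mathcal H$ into*

$$\omega\cdot A+K(\alpha,pq),$$

*with $K$ holomorphic over all of $X$. Real data give real $Z$ and $K$. At parameter values where $R$ depends only on $\alpha$ and $pq$, the map $Z$ is the identity.*

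*Proof.* For series $u=\sum u_{ij}p^iq^j$ with coefficients holomorphic on $X$, put

$$\|u\|=\sum\sup_X|u_{ij}|,\qquad \|u\|_1=\sum(1+|j-i|)\sup_X|u_{ij}|.$$

The first norm is submultiplicative. Call $j-i$ the *charge* of $p^iq^j$; it is the eigenvalue of $\mathcal N$. Let $\langle u\rangle$ be the part of charge $0$, so that $\langle\mathcal Nu\rangle=0$.

We seek $Z=(P,Q)$ and $\Gamma=\gamma+s(\alpha,x)$ such that

$$(D+\Gamma\mathcal N)P=-h_q(\alpha,Z),\qquad(D+\Gamma\mathcal N)Q=h_p(\alpha,Z).\tag{2.1}$$

These equations say that $Z$ maps solutions of $\dot p=-\Gamma p$, $\dot q=\Gamma q$ to solutions of the given system. Write

$$P=p(1+r)+u,\qquad Q=q(1+r)+v,\qquad r=r(\alpha,x),$$

where $u$ has no terms of charge $-1$ and $v$ has none of charge $+1$. Split $R_q(\alpha,Z)=p\,a(\alpha,x)+F$ and $R_p(\alpha,Z)=q\,b(\alpha,x)+F'$ in the same way.

*Step 1: a fixed point problem.* Consider the system

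$$\begin{aligned}
(D+\gamma(\mathcal N+1))u&=-s\mathcal Nu-F, & s&=-sr+\tfrac12(a+b),\\
(D+\gamma(\mathcal N-1))v&=-s\mathcal Nv+F', & r&=-\tfrac12r^2-\tfrac1{2x}\langle u\,\mathcal Nv\rangle .
\end{aligned}\tag{2.2}$$

The series $\langle u\,\mathcal Nv\rangle$ is divisible by $x$, because $\mathcal Nv$ has no constant term. The last equation is equivalent to

$$\langle P\,\mathcal NQ\rangle=x.\tag{2.3}$$

The operators on the left of (2.2) act on each coefficient as $D+k\gamma$, with $k$ a nonzero integer. For $k>0$,

$$(D+k\gamma)^{-1}\phi(\alpha)=\int_0^\infty e^{-k\int_0^t\gamma(\alpha-\omega t')dt'}\phi(\alpha-\omega t)\,dt,$$

and for $k<0$ one integrates in the opposite time direction. The inverse has norm at most $1/|k|$ in the supremum norm on $X$. So both operators have inverses of norm at most $3$ from $\|\cdot\|$ to $\|\cdot\|_1$.

Give $\mathbf y=(u,v,r,s)$ the norm $\|u\|_1+\|v\|_1+\|r\|+\|s\|$. Then (2.2) takes the form $\mathbf y=\mathcal B(\mathbf y,\mathbf y)+\mathcal R(\mathbf y)$, where $\mathcal B$ is bilinear and bounded by an absolute constant. On the unit ball $\|P\|,\|Q\|\le2$, while $|R_{ij}|\le\eta\,4^{-i-j}$. Hence $\mathcal R$ and its Lipschitz constant are at most $C\eta$ there, with $C$ absolute.

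For small $\eta_0$ we therefore have a contraction of the ball of radius $2C\eta$. Its fixed point is real for real data, by uniqueness. If $R=R(\alpha,x)$, the fixed point is $u=v=r=0$, $s=\partial_xR$.

*Step 2: the remaining equation.* By (2.2), the equations (2.1) hold up to errors $cp$ and $cq$ added to their right sides, where

$$c(\alpha,x)=Dr+\tfrac12(a-b).$$

Apply $D$ to (2.3), integrate $\mathcal N$ by parts, and insert these equations:

$$0=\langle DP\,\mathcal NQ-DQ\,\mathcal NP\rangle=-\langle\mathcal N\,h(\alpha,Z)\rangle+c\,\langle p\,\mathcal NQ-q\,\mathcal NP\rangle=2cx(1+r).$$

Thus $c=0$, and (2.1) holds.

*Step 3: areas.* Let $\Delta=P_pQ_q-P_qQ_p$. Both vector fields are divergence free, so Liouville's formula gives $(D+\Gamma\mathcal N)\Delta=0$. The part of charge $k$ then satisfies $(D+k\Gamma)\Delta_k=0$. It is bounded along the lines $\alpha+\omega t$, and $\mathrm{Re}\,\Gamma\ge\frac12$, so it vanishes for $k\neq0$.

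Checking on monomials, one finds $\langle\Delta\rangle=\partial_x\langle P\,\mathcal NQ\rangle$. This equals $1$ by (2.3), so $\Delta=1$.

The map $Z$ is injective for $|p|,|q|<\frac12$, being close to the identity. The new Hamiltonian generates $\dot p=-\Gamma p$, $\dot q=\Gamma q$. It therefore has the stated form, with $\partial_xK=\Gamma$. ∎

**The only small divisors.** Let $K=\sum K_\nu(x)e^{i\nu\cdot\alpha}$ be holomorphic over $T_U$, and assume (1.4). Take $\sigma>0$ with $Y+[-\sigma,\sigma]^d\subset U$. Shifting contours gives, locally uniformly in $x$ and the parameters,

$$|K_\nu|\le\frac{Ce^{-\sigma|\nu|}}{\max_Ye^{y\cdot\nu}}\le C'e^{-\sigma|\nu|}|\omega\cdot\nu|\qquad(\nu\neq0).$$

So $\Psi=\sum_{\nu\ne0}K_\nu(x)e^{i\nu\cdot\alpha}/(i\omega\cdot\nu)$ is analytic. The map

$$A=A'-\partial_\alpha\Psi,\qquad p=p'e^{-\partial_x\Psi},\qquad q=q'e^{\partial_x\Psi}\tag{2.4}$$

preserves $x$, and it changes $A\cdot d\alpha+p\,dq$ by $d(x\partial_x\Psi-\Psi)$. It turns $\omega\cdot A+K$ into $\omega\cdot A'+K_0(p'q')$.

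**An obstruction.** Let $e(\alpha)$ be a continuous nonvanishing section of $E^u$. Say that it has *multiplier* $\gamma$ if the linearized flow takes $e(\alpha)$ to $\exp\big(\int_0^t\gamma(\alpha+\omega t')dt'\big)\,e(\alpha+\omega t)$. If $\pm e^{\psi}e$ has multiplier $\gamma'$, then $\gamma-\gamma'=D\psi$, so the Fourier coefficients satisfy

$$\hat\gamma_\nu-\hat\gamma'_\nu=i\,\omega\cdot\nu\ \hat\psi_\nu.\tag{2.5}$$

If the system is $C^1$-integrable at a hyperbolic torus, one of $\partial_{p'}Z(\alpha,0,0)$, $\partial_{q'}Z(\alpha,0,0)$ is a section of $E^u$ with constant multiplier. Hence

$$\hat\gamma_\nu=i\,\omega\cdot\nu\ \hat\psi_\nu\quad(\nu\ne0)\tag{2.6}$$

for some continuous $\psi$. This $\psi$ is analytic if $Z$ and $e$ are.

*Proof of Theorem 1.* (a) Put $g=J'(0)$. Rescale $p,q$ by $\rho$, the actions by $\rho^2$ and time by $g^{-1}$. Up to a constant, $h$ becomes $pq+R$, with

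$$|R|\le C_J\,\rho^2+\frac{|\varepsilon|}{g\rho^2}\qquad\text{for }|p|,|q|<4.$$

Fix $\rho$ with $32\rho^2\le\kappa$ and $C_J\rho^2\le\eta_0/2$, and put $\varepsilon_0=g\rho^2\min(\eta_0,1)/2$. Apply Lemma 1 with $U=(-\xi,\xi)^d$ and parameter $\varepsilon$, and then apply (2.4).

The composite map is holomorphic in $\varepsilon$ and is the identity at $\varepsilon=0$. It changes $A\cdot d\alpha+p\,dq$ by the differential of a single valued function $S$. For small $\varepsilon$ we can use $(\alpha,p',q)$ as independent variables, and then $\Phi=S+p'(q'-q)$ solves (1.3).

(b) Choose $\nu_j\ne0$ with $|\nu_j|$ strictly increasing and $|\omega\cdot\nu_j|\le e^{-(\xi-1/j)|\nu_j|}$. Put

$$f=\frac{pq}{2\kappa}\sum_{j\ge1}j^{-2}e^{-\xi|\nu_j|}\cos(\nu_j\cdot\alpha).$$

The torus $p=q=0$ is hyperbolic, with multiplier $g+\varepsilon f/(pq)$. It is the only torus near the origin, since $|q|$ grows forward in time and $|p|$ grows backward. Equation (2.6) would force $|\hat\psi_{\nu_j}|\ge c\,j^{-2}e^{-|\nu_j|/j}$ with $c>0$. No analytic $\psi$ has such coefficients. ∎

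## §3. Tori without a small parameter.

We prove Theorem 2 by reducing it to Lemma 1. The point is to lose none of the domain $U$. Note that (1.4) makes $\omega$ nonresonant.

Let $M(\alpha)$ be the traceless matrix of the linearized equation. The identities $\Pi^2=\Pi$, $\mathrm{tr}\,\Pi=1$ and $D\Pi=[M,\Pi]$ continue to $T_U$. So the range of $\Pi$ is a holomorphic line bundle on $T_U$.

This bundle is topologically trivial, because $T_U$ retracts on $\mathbb T^d$, where $E^u$ has a continuous nonvanishing real section $e_0$. Since $U$ is convex, $T_U$ is a Stein manifold. By Oka's theorem, a topologically trivial holomorphic line bundle on a Stein manifold is holomorphically trivial [H]. Let $e$ be a nonvanishing holomorphic section.

To make it real, write $\overline{e(\bar\alpha)}=\chi(\alpha)e(\alpha)$, with $\chi$ holomorphic and nonvanishing. On $\mathbb T^d$ we have $e=\zeta e_0$ for a continuous function $\zeta$, and so $\chi=(\bar\zeta/|\zeta|)^2$. Thus $\chi$ has a holomorphic square root on $T_U$, and $e^u=\chi^{1/2}e$ is real on $\mathbb T^d$. Let $e^s$ be the section of $\ker\Pi$ with $\det(e^s,e^u)=1$.

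From $D\Pi=[M,\Pi]$ and $\mathrm{tr}\,M=0$ we get

$$(M-D)e^u=\gamma e^u,\qquad(M-D)e^s=-\gamma e^s,$$

with $\gamma$ holomorphic on $T_U$. The mean $\lambda$ of $\gamma$ over $\mathbb T^d$ is positive, by hyperbolicity.

The real part of $\gamma$ need not be positive. To correct this, put

$$\gamma_T=\frac1T\int_0^T\gamma(\alpha+\omega t)\,dt,\qquad\psi_T=\int_0^T\Big(1-\frac tT\Big)\gamma(\alpha+\omega t)\,dt,$$

so that $\gamma_T=\gamma+D\psi_T$. Replacing $e^u,e^s$ by $e^{-\psi_T}e^u,\ e^{\psi_T}e^s$ replaces $\gamma$ by $\gamma_T$. Since $\omega$ is nonresonant, the Fourier series shows that $\gamma_T\to\lambda$ uniformly on compact subsets of $T_U$.

Take a bounded, open, convex, symmetric $U'\supset Y$ with closure in $U$. Choose $T$ so that $\mathrm{Re}\,\gamma_T\ge\lambda/2$ on $T_{U'}$. The area preserving substitution $z=z_0+p\,e^s+q\,e^u$ changes $h$ into

$$h_0(\alpha)+\gamma_T(\alpha)\,pq+O(|p|^3+|q|^3),$$

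uniformly on $T_{U'}$. After rescaling $p,q$ by a small $\rho$ and time by $2/\lambda$, the remainder is $O(\rho)$. Lemma 1 applies, with $h_0$ added to $K$. The torus stays at the origin, because the contraction preserves the conditions $u=v=0$ at $p=q=0$. Now (2.4) completes the proof. ∎

*Comment:* Suppose that the data are holomorphic in $\varepsilon$ on a disc centered at $0$, and that they satisfy the hypotheses for real $\varepsilon$. The product of $T_U$ with the disc is again Stein and retracts on $\mathbb T^d$. So $\lambda(\varepsilon)$ is holomorphic. If $\mathrm{Re}\,\lambda(\varepsilon)>0$ on the disc, the same proof gives a map holomorphic in $\varepsilon$ on any smaller disc.

## §4. An application: the forced pendulum.

Put $W=g^2-\varepsilon V$. The linearization of (1.5) is $\ddot\varphi=W(\alpha+\omega t)\varphi$. Let $N$ and $\Omega$ be the maxima of $|\mu|$ and $|\omega\cdot\mu|$ over the harmonics of $V$.

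We have $G_{n,\nu}=G_{n,-\nu}\ge0$, and $G_{n,\nu}=0$ for $|\nu|>Nn$. Also $\sum_\nu G_{n,\nu}\le V(0)^n/(2g^{2n+1})$, so $\varepsilon_h\ge g^2/V(0)$. Paths going back and forth along one harmonic show that $\varepsilon_h<\infty$. Define

$$G(\alpha,\varepsilon)=\sum_{n,\nu}\varepsilon^nG_{n,\nu}e^{i\nu\cdot\alpha},\qquad\Lambda(y)=\limsup_{n\to\infty}\Big(\max_\nu e^{y\cdot\nu}G_{n,\nu}\Big)^{1/n}.$$

The function $\log\Lambda$ is even, convex and Lipschitz, and $\Lambda(0)=1/\varepsilon_h$. So for $0<\varepsilon_1<\varepsilon_h$ the set

$$U=\{y:\ \varepsilon_1\Lambda(y)<1\}\tag{4.1}$$

is open, convex and symmetric, and it contains $0$. The function $G$ is holomorphic on $T_U\times\{|\varepsilon|<\varepsilon_1\}$.

**Hyperbolicity.** For small $\varepsilon$, the series $G$ is the Neumann series, in Fourier variables, for the diagonal value at $t=0$ of the Green function of $-\partial_t^2+W(\alpha+\omega t)$. Along a line $\alpha+\omega t$ it is therefore the product of two solutions with Wronskian $1$. Differentiating this product twice gives

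$$2G\,D^2G-(DG)^2-4WG^2=-1.\tag{4.2}$$

This classical identity continues analytically to $|\varepsilon|<\varepsilon_h$.

For real $|\varepsilon|<\varepsilon_h$ we have $G>0$ on $\mathbb T^d$. Indeed $G=1/2g$ at $\varepsilon=0$, and at a first zero we would have $G=DG=0$, contradicting (4.2).

By (4.2), the functions $m_\pm=(DG\pm1)/2G$ solve $Dm+m^2=W$. The corresponding solutions of the linear equation are

$$\varphi_\pm(t)=G(\alpha+\omega t)^{1/2}\exp\Big(\pm\int_0^t\frac{dt'}{2G(\alpha+\omega t')}\Big).$$

Hence the torus is hyperbolic. In the coordinates $(\varphi,I)$, the line $E^u$ is spanned by $(1,m_+)$, which has multiplier $m_+$, and

$$\Pi=\begin{pmatrix}\frac12(1-DG)&G\\ WG-\frac12D^2G&\frac12(1+DG)\end{pmatrix}.\tag{4.3}$$

Thus $\Pi$ is holomorphic wherever $G$ is.

If the torus were hyperbolic at $\varepsilon_h$, the Green function would be analytic in $\varepsilon$ near $\varepsilon_h$. But $G(0,\varepsilon)$ is a power series with nonnegative coefficients and radius $\varepsilon_h$. By Pringsheim's theorem it is singular at $\varepsilon_h$. This proves Theorem 3(a).

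**The multiplier.** Write $m=m_+$. Differentiating $Dm+m^2=W$ in $\varepsilon$ and using $DG-2Gm=-1$ gives

$$\partial_\varepsilon m=-VG-D(G\,\partial_\varepsilon m).$$

This is a pointwise form of the variational formula of Johnson and Moser [JM]. Integrating from $0$,

$$m=g-L-D\chi,\qquad L=\int_0^\varepsilon VG\,d\varepsilon',\tag{4.4}$$

with $\chi$ analytic on $\mathbb T^d$.

The last denominator of a path in (1.6) is at least $g^2$, so $g^2G_{n,\nu}\le\sum_\mu V_\mu G_{n-1,\nu-\mu}$. For $0<\varepsilon<\varepsilon_h$ and every $n\ge1$ it follows that

$$\hat L_\nu=\sum_{j\ge1}\frac{\varepsilon^j}j\sum_\mu V_\mu G_{j-1,\nu-\mu}\ \ge\ \frac{g^2}n\,\varepsilon^nG_{n,\nu}.\tag{4.5}$$

The mean of $m$ is $\lambda(\varepsilon)=g-\hat L_0(\varepsilon)$, and $\hat L_0$ has nonnegative Taylor coefficients. Therefore

$$\mathrm{Re}\,\lambda(\varepsilon)\ge\lambda(|\varepsilon|)>0\qquad\text{for complex }|\varepsilon|<\varepsilon_h.\tag{4.6}$$

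*Proof of Theorem 3(c).* Suppose that the system is $C^1$-integrable at some $\varepsilon\in(0,\varepsilon_h)$. By (2.6) and (4.4), $\hat L_\nu\le C|\omega\cdot\nu|$ for $\nu\neq0$. By (4.5), $\varepsilon^nG_{n,\nu}\le C'n|\omega\cdot\nu|$ for all $n\ge1$ and $\nu\ne0$. Also $\varepsilon^nG_{n,0}$ is bounded. Hence $\varepsilon\le\varepsilon_c$. ∎

**Paths of bounded height.** Call $k+\omega\cdot\sigma_j$ the *height* of a path at step $j$. Suppose $\nu$ is written as a sum of harmonics. We can order them so that

$$|\omega\cdot(\sigma_j-\nu)|\le\max(|\omega\cdot\nu|,\Omega)\quad\text{for all }j.$$

To do so, always take a remaining step directed towards the final height, or any remaining step if we are at that height. Such a step exists, since the remaining steps add up to $\nu-\sigma_j$.

Every $\nu$ is a sum of at most $C|\nu|$ harmonics. So if $\nu\ne0$ and $|\omega\cdot\nu|\le2$, there is $n\le C|\nu|$ with

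$$w_n(k,\nu)\ge e^{-C|\nu|}\ \text{ for }|k|\le1,\qquad G_{n,\nu}\ge e^{-C|\nu|}.\tag{4.7}$$

*Proof of Theorem 3(d).* Only $|\nu|\le Nn$ contribute to (1.7), so $\varepsilon_he^{-N\beta}\le\varepsilon_c\le\varepsilon_h$. This gives the case $\beta=0$, the positivity of $\varepsilon_c$ for $\beta<\infty$, and the lower bounds for $V=2\sum\cos\alpha_j$.

Take a sequence of $\nu\ne0$ with $\omega\cdot\nu\to0$ and $|\nu|^{-1}\log|\omega\cdot\nu|^{-1}\to\beta$. If $\beta=\infty$, then (4.7) gives $\varepsilon_c=0$.

For $V=2\sum\cos\alpha_j$ we can use exactly $n=|\nu|$ steps. Integrating over $k\in[0,\delta]$ gives

$$G_{n,\nu}\ge c_\delta\big(g^2+(\Omega+2\delta)^2\big)^{-n}$$

for large $|\nu|$ in the sequence. Letting $\delta\to0$ we obtain $\varepsilon_c\le(g^2+\Omega^2)e^{-\beta}$. ∎

## §5. Integrability up to the critical coupling.

Fix $0<\varepsilon_1<\varepsilon_c$. By (4.3), (4.6), Theorem 2 and the Comment in §3, Theorem 3(b) follows once we show that *the set $U$ in (4.1) satisfies (1.4)*.

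The definition of $\varepsilon_c$ only says that certain Fourier coefficients of one function are small. We have to deduce that the whole domain of holomorphy is large. The idea is that if $U$ were too narrow in some direction, there would be heavy paths in that direction. These could be joined so as to end exactly at a very small divisor.

Choose $\delta\in(0,1]$ so that the numbers $\varepsilon_j=\varepsilon_1e^{(j-1)\delta/g}$ satisfy $\varepsilon_4<\varepsilon_c$. Since $|\partial_k\log(g^2+k^2)|\le1/g$,

$$w_n(k',\nu)\ge e^{-n\delta/g}\,w_n(k,\nu)\qquad\text{if }|k-k'|\le\delta.\tag{5.1}$$

Integrating over $k'$ gives, for any $R$,

$$w_n(k,\nu)\le C_R\,e^{n\delta/g}\,G_{n,\nu}\qquad\text{if }|k|\le R.\tag{5.2}$$

Put $E(k,\nu)=\sup_n\varepsilon_3^nw_n(k,\nu)$. Joining two paths gives

$$E(k,\nu+\nu')\ge E(k,\nu)\,E(k+\omega\cdot\nu,\nu').\tag{5.3}$$

By (5.2) and $\varepsilon_4<\varepsilon_c$,

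$$E(0,\nu)\le C|\omega\cdot\nu|\qquad(\nu\ne0).\tag{5.4}$$

We need three kinds of paths. Their constants are chosen in the order given.

• (a) *Fillers.* By (4.7) there is $B>0$ such that $E(k,\nu)\ge e^{-B|\nu|}$ whenever $|k|\le1$ and $|k+\omega\cdot\nu|\le1$. Fix $R\ge1$ with

$$\varepsilon_2\sum_\mu V_\mu e^{B|\mu|}\le R^2.\tag{5.5}$$

• (b) *Connectors.* The set $\omega\cdot\mathbb Z^d$ is dense in $\mathbb R$. So there is a finite set of vectors $\tau$ such that, for any $|k|\le R+1$ and $|k'|\le R$, one of them satisfies $|k+\omega\cdot\tau-k'|\le\delta$. For these vectors $|\tau|\le N_1$ and $E(k,\tau)\ge c_1>0$, uniformly in $|k|\le R+1$.

• (c) *Blocks.* A block is a triple $(n,k,\mu)$, with $\mu\in\mathbb Z^d$, such that $|k|\le R$, $|k+\omega\cdot\mu|\le R$ and $w_n(k,\mu)>0$. Its *cost* is

$$c=C_0-\log\big(\varepsilon_2^nw_n(k,\mu)\big).$$

By (5.2) and $\varepsilon_3<\varepsilon_h$, the weights $\varepsilon_2^nw_n(k,\mu)$ of all blocks are bounded. Choose $C_0\ge BN_1-\log c_1$ so large that all costs are nonnegative. By (5.1),

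$$E(k',\mu)\ge e^{C_0-c}\qquad\text{if }|k'-k|\le\delta.\tag{5.6}$$

Now define a compact set containing $0$:

$$Y=\{y\in[-B,B]^d:\ y\cdot\mu\le c\ \text{ for every block}\}.$$

*Step 1: $Y\subset U$.* Let $y\in Y$. We bound $\sum_\nu\varepsilon_2^ne^{y\cdot\nu}w_n(k,\nu)$, giving each step $\mu$ the extra factor $\varepsilon_2e^{y\cdot\mu}$.

By (5.5), the steps from a given point that land at heights outside $[-R,R]$ have total weight at most $1$. All the steps from a given point have total weight at most $R^2/g^2$.

Cut each path at the first and last indices in $\{1,\dots,n\}$ at which its height lies in $[-R,R]$, if there are any. The middle parts with a given length, initial height and displacement form a block. Their total weight is at most $e^{C_0}$, because $y\in Y$. There are at most $n^2$ pairs of indices and at most $(2Nn+1)^d$ displacements. So for every real $k$,

$$\sum_\nu\varepsilon_2^ne^{y\cdot\nu}w_n(k,\nu)\le1+n^2R^2g^{-2}e^{C_0}(2Nn+1)^d.$$

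Integrating against $(g^2+k^2)^{-1}$ gives $\varepsilon_2\Lambda(y)\le1$. Hence $y\in U$.

*Step 2: duality.* Take $\sigma>0$ with $Y+[-\sigma,\sigma]^d\subset U$, and suppose that (1.4) fails for this compact set. Then there is a sequence of $\nu\ne0$ along which

$$|\omega\cdot\nu|\,e^{\sigma|\nu|}\max_Ye^{y\cdot\nu}\to0.$$

Necessarily $|\nu|\to\infty$ and $\omega\cdot\nu\to0$, and we may assume that $\nu/|\nu|\to\theta$. With $H=\max_Yy\cdot\theta$, inequality (5.4) gives

$$\log E(0,\nu)\le-(H+\sigma-o(1))\,|\nu|.\tag{5.7}$$

By compactness of $[-B,B]^d$, finitely many of the constraints defining $Y$ already imply $y\cdot\theta<H+\sigma/2$ on that cube. Let $\mu_i$ and $c_i$ be the displacements and costs of the corresponding blocks. Linear programming duality gives numbers $t_i\ge0$ with

$$\sum_it_ic_i+B\,\Big|\theta-\sum_it_i\mu_i\Big|<H+\frac\sigma2.\tag{5.8}$$

*Step 3: a heavy path to $\nu$.* Put $l_i=\lfloor t_i|\nu|\rfloor$ and $l=\sum l_i$. Starting at height $0$, use the $i$-th block $l_i$ times, for each $i$. Before each use, insert a connector that brings the height within $\delta$ of the initial height of the block. After the block the height lies in $[-R-1,R+1]$, so the next connector is available.

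After the last block, use one more connector to reach a height within $\delta$ of $0$. Then go to $\nu$ by a filler. This is allowed because $|\omega\cdot\nu|\le1$ for large $|\nu|$. The displacement $\nu'$ of the filler satisfies

$$|\nu'|\le\Big|\nu-\sum l_i\mu_i\Big|+(l+1)N_1.$$

By (5.3), (5.6) and the choice of $C_0$,

$$\begin{aligned}
\log E(0,\nu)&\ge(l+1)\log c_1+\sum l_i(C_0-c_i)-B|\nu'|\\
&\ge-\sum l_ic_i-B\,\Big|\nu-\sum l_i\mu_i\Big|-O(1).
\end{aligned}$$

By (5.8) the right side is at least $-(H+\sigma/2+o(1))|\nu|$. This contradicts (5.7). So (1.4) holds, and Theorem 3 is proved. ∎

## §6. Concluding remarks.

(1) In [G] the normal form serves to control orbits that stay near the torus for a long time. Lemma 1 provides such control for every $\omega$, resonant or not, in a neighborhood independent of $\omega$. The product $x$ is conserved, and

$$q(t)=q(0)\exp\int_0^t\partial_xK(\alpha+\omega t',x)\,dt'.$$

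Arithmetic enters only through (2.4), whose domain does depend on $\omega$. No claim about diffusion is made here.

(2) Remark (3) in §6 of [G] attributes to Arnold's example [A] a gap-less system of coordinates trivializing the flow. Read literally, this cannot hold. After a shift of the angles, the example is (1.5) with $V=\cos\alpha_1+\cos\alpha_2$, where $\alpha_2=t$ and $\alpha_1$ is a free rotator. On the invariant cylinder $I=\varphi=0$, the torus $A_1=a$ has frequency $\omega=(a,1)$.

Formulas (4.2)–(4.5) do not use nonresonance, and they hold for $0<\varepsilon<g^2/2$. For rational $a$, the periodic orbit through $\alpha$ thus has Lyapunov exponent

$$g-\sum_{\omega\cdot\nu=0}\hat L_\nu\,e^{i\nu\cdot\alpha}.$$

This is not constant, since every $\hat L_\nu$ is positive.

Suppose that $C^1$ coordinates reduced the motion near an annulus of the cylinder to that of a Hamiltonian $K(A',p'q')$. The exponent would then depend only on the first integral $A'$. But $A'$ is constant on every irrational torus, and so by continuity on every torus. This is a contradiction.

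(3) Theorem 3 does not decide the single value $\varepsilon=\varepsilon_c$. For $V=2\sum\cos\alpha_j$, shifting all the angles by $\pi$ changes the sign of $\varepsilon$. In that case every real $\varepsilon$ with $|\varepsilon|<\varepsilon_h$ and $|\varepsilon|\ne\varepsilon_c$ is decided.

## Appendix A1. Canonical extension.

Let $Z(\alpha,\cdot)=(P,Q)$ be holomorphic on a polydisc, with Jacobian $1$. For fixed $\alpha$ the form $P\,dQ-p\,dq$ is closed. Let $S(\alpha,p,q)$ be its primitive vanishing at the origin, and put

$$b=P\,\partial_\alpha Q-\partial_\alpha S,\qquad A=A'-b.$$

Then $A\cdot d\alpha+P\,dQ=A'\cdot d\alpha+p\,dq+dS$, so the extended map is canonical. The new Hamiltonian is $\omega\cdot A'+h(\alpha,Z)-\omega\cdot b$. It has the form (1.1) and is holomorphic on the same domain as $h(\alpha,Z)$.

## Appendix A2. Typical perturbations.

We prove the Corollary. In Jacobi's coordinates ([G], Appendix A1) the pendulum has the form (1.2). For $\beta<\infty$, apply Theorem 1 with $\xi=\beta+1$.

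For $\beta=\infty$ we use a potential theoretic argument of the kind introduced for normal forms by Pérez-Marco [P]. Apply Lemma 1 with $f$ itself as the parameter, in a small complex ball. The multiplier $\gamma_f=\partial_xK(\cdot,0)$ is bounded and holomorphic in $f$. Choose $\nu_j$ with $|\nu_j|^{-1}\log|\omega\cdot\nu_j|^{-1}\to\infty$, and put

$$u_j(f)=\frac{\log|\widehat{(\gamma_f)}_{\nu_j}|}{\log|\omega\cdot\nu_j|^{-1}},\qquad u=\limsup_j u_j.$$

The $u_j$ are plurisubharmonic and uniformly bounded above, and $u\le0$. By (2.6), $u(f)\le-1$ for every real $f$ for which the system is $C^1$-integrable.

Let $f_*=\varepsilon(1-\cos\varphi)\sum_j\cos\alpha_j$, with $\varepsilon>0$ small. By (2.5) and (4.4),

$$\widehat{(\gamma_{f_*})}_\nu=-\hat L_\nu+O(|\omega\cdot\nu|)\qquad(\nu\ne0).$$

By (4.5) and (4.7), $\hat L_{\nu_j}\ge e^{-C|\nu_j|}$. Hence $u(f_*)=0$.

Restrict $u$ to the complexification of a real line through $f_*$. By the Brelot–Cartan theorem ([R], §3.4), its upper semicontinuous regularization is subharmonic and equals $u$ outside a polar set. The regularization attains its maximum $0$ at $f_*$, so it vanishes identically. Thus the Borel set $\{u<0\}$ has zero length on every real line through $f_*$. Integration in polar coordinates shows that it has zero Lebesgue measure among the real $f$. ∎
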